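\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb R}^d}

\begin{document}

\title[A Sliding Window Proof of Stable Sampling]
{A Sliding Window Proof of Stable Sampling in Reproducing Kernel Subspaces of $L^p({\mathbb R}^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nashed and Sun proved that signals in the range of an idempotent integral operator on $L^p(\Rd)$, $1\le p\le\infty$, with a localized and regular kernel, are stably determined by their samples on any relatively-separated set with small gap. We give a short proof of this theorem, with the same hypotheses and the same constants. The proof compares a signal pointwise with the $\ell^p$ norm of its samples in a sliding cube. It needs no partition, no weighted sampling inequality and no auxiliary operator, and it treats all $p$ together. We also derive the convergence and consistency of the approximation-projection algorithm from the contraction principle.
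\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question of sampling theory is whether the norm of a signal is comparable to the norm of its samples. For sufficiently dense sampling sets, the answer is affirmative for band-limited signals \cite{fg92} and for signals in suitable shift-invariant spaces \cite{af98, ag01}. Nashed and Sun \cite{ns10} obtained such a result for a class of reproducing kernel spaces that need not have any translation structure. The purpose of this paper is to simplify its proof.

\bigskip

We first recall their setting. Let $1\le p\le\infty$, with the convention $1/\infty=0$, and write $\|\cdot\|_p$ for the norm of $L^p:=L^p(\Rd)$. For a measurable kernel $K$ on $\Rd\times\Rd$ and $\eta>0$, put
$$\omega_\eta(K)(x,y):=\sup_{s,t\in[-\eta,\eta]^d}|K(x+s,y+t)-K(x,y)|,$$
$$k(x):=\sup_{z\in\Rd}|K(x+z,z)|,\qquad h_\eta(x):=\sup_{z\in\Rd}\omega_\eta(K)(x+z,z).$$
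By these definitions,
\begin{equation}\label{envelope.eq}
|K(x',y)-K(x,y)|\le h_\eta(x-y)\quad\text{whenever } x'-x\in[-\eta,\eta]^d.
\end{equation}
The decay and regularity conditions of \cite{ns10} are
\begin{equation}\label{kernel.eq}
\|k\|_1<\infty\qquad\text{and}\qquad\lim_{\eta\to0}\|h_\eta\|_1=0.
\end{equation}
The operator
\begin{equation}\label{operator.eq}
Tf(x):=\int_{\Rd}K(x,y)f(y)\,dy,\qquad f\in L^p,
\end{equation}
is assumed to be {\em idempotent}, $T^2=T$, and the signals are the elements of its range $V$. Thus $f=Tf$ for $f\in V$, and the point values of $f$ are given by \eqref{operator.eq}.

\bigskip

For a discrete set $\Gamma\subset\Rd$ and $\delta>0$, let $Q_\delta:=[-\delta/2,\delta/2]^d$ and
$$A_\Gamma(\delta):=\inf_{x\in\Rd}\#\big(\Gamma\cap(x+Q_\delta)\big),\qquad
B_\Gamma(\delta):=\sup_{x\in\Rd}\#\big(\Gamma\cap(x+Q_\delta)\big).$$
Since $Q_\delta=-Q_\delta$, these are the extreme values of $\sum_{\gamma\in\Gamma}\chi_{\gamma+Q_\delta}$, as in \cite{ns10}. The set $\Gamma$ has {\em gap} $\delta$ if $A_\Gamma(\delta)\ge1$. It is {\em relatively-separated} if $B_\Gamma(\delta)<\infty$ for one $\delta$. This then holds for every $\delta$, as any cube is covered by finitely many translates of any other.

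\bigskip

The main theorem of Nashed and Sun \cite[Theorem 2.1]{ns10} bounds the $\ell^p$ norm of the samples from both sides, in terms of $A_\Gamma(\delta)$ and $B_\Gamma(\delta)$. Its proof belongs to the method of oscillation estimates, which goes back to Feichtinger and Gr\"ochenig \cite{fg92, g91}; see \cite{af98} for shift-invariant spaces, \cite{fr05} for continuous frames, \cite{fug07, rs26} for locally compact groups, and \cite{lsx21} for metric measure spaces. To pass from the oscillation of a signal to its samples, one usually distributes the underlying space among the sampling points. This is done by a partition of unity in \cite{ns10}, by a recursively constructed partition in \cite{fug07}, and by Voronoi cells in \cite{lsx21}. The outcome is a weighted inequality, whose weights must then be estimated and removed.

In Section \ref{sampling.section} we show that these steps can be omitted. We use the function whose value at $x$ is the $\ell^p$ norm of the samples in the window $x+Q_\delta$. Its $L^p$ norm is exactly $\delta^{d/p}$ times the norm of all the samples, and it can be compared pointwise with the signal by counting.

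The tools are not new. We keep the usual estimate of the oscillation by a convolution. Taking a local norm in a moving window is the idea behind Feichtinger's Wiener amalgam spaces \cite{f83}, and integrating a local estimate over moving discs is standard in the study of Carleson measures \cite{l85}. Our contribution is the observation that the window norm gives both bounds of \cite{ns10} directly, with no loss in the constants; see Remark \ref{comparison.rem} for a comparison.

\bigskip

The approximation-projection algorithm recovers a signal from its samples; see \cite{fg92} for band-limited signals, \cite{af98} for shift-invariant spaces, and \cite[Theorem 3.1]{ns10} for the space $V$. In Section \ref{algorithm.section} we reprove the last result by choosing a norm in which the iteration is a contraction. The frame algorithm and the noise estimates of \cite{ns10} are not discussed here.

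The appendix checks that the point values \eqref{operator.eq}, which the statements of the theorems presuppose, are well defined. No result of \cite{ns10} is used in our proofs.

\section{Stability of sampling in a reproducing kernel space}\label{sampling.section}

In this section we prove the following theorem, which is \cite[Theorem 2.1]{ns10}.

\begin{thm}\label{main.tm}
Let $1\le p\le\infty$, and let $V$ be the range of an idempotent integral operator $T$ on $L^p(\Rd)$ whose kernel satisfies \eqref{kernel.eq}. Suppose that $\delta>0$ and
$$r_0:=\|h_{\delta/2}\|_1<1.$$
If $\Gamma\subset\Rd$ is relatively-separated and has gap $\delta$, then for all $f\in V$,
\begin{equation}\label{main.eq}
\begin{split}
(1-r_0)\big(\delta^{-d}A_\Gamma(\delta)\big)^{1/p}\|f\|_p
&\le\big\|(f(\gamma))_{\gamma\in\Gamma}\big\|_{\ell^p}\\
&\le(1+r_0)\big(\delta^{-d}B_\Gamma(\delta)\big)^{1/p}\|f\|_p.
\end{split}
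\end{equation}
\end{thm}

The same argument gives a variant for kernels of Schur type. It is \cite[Theorem 2.3]{ns10}, with shifts measured in the maximum norm and with the constants made explicit.

\begin{thm}\label{schur.tm}
Let $1\le p\le\infty$, and let $V$ be the range of an idempotent integral operator on $L^p(\Rd)$ whose kernel $K$ is continuous and satisfies
$\sup_x\|K(x,\cdot)\|_1+\sup_y\|K(\cdot,y)\|_1<\infty$.
Put $H(x,y):=\sup_{t\in Q_\delta}|K(x+t,y)-K(x,y)|$, and suppose that
$$r_0':=\Big(\sup_{x\in\Rd}\|H(x,\cdot)\|_1\Big)^{1-1/p}\Big(\sup_{y\in\Rd}\|H(\cdot,y)\|_1\Big)^{1/p}<1.$$
Then \eqref{main.eq} holds with $r_0'$ in place of $r_0$, for all $f\in V$ and all relatively-separated sets $\Gamma$ with gap $\delta$.
\end{thm}

We now give the proofs.

\begin{proof}[Proof of Theorem \ref{main.tm}]
Write $A=A_\Gamma(\delta)$ and $B=B_\Gamma(\delta)$. Given $f\in V$, set
$$g:=h_{\delta/2}*|f|\qquad\text{and}\qquad
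F(x):=\big\|(f(\gamma))_{\gamma\in\Gamma\cap(x+Q_\delta)}\big\|_{\ell^p}.$$
Then
\begin{equation}\label{norms.eq}
\|g\|_p\le r_0\|f\|_p\qquad\text{and}\qquad
\|F\|_p=\delta^{d/p}\big\|(f(\gamma))_{\gamma\in\Gamma}\big\|_{\ell^p}.
\end{equation}
The inequality is Young's inequality $\|u*v\|_p\le\|u\|_1\|v\|_p$. The identity holds because $F^p=\sum_\gamma|f(\gamma)|^p\chi_{\gamma+Q_\delta}$, or $F=\sup_\gamma|f(\gamma)|\chi_{\gamma+Q_\delta}$ if $p=\infty$, and each cube has volume $\delta^d$.

Since $f=Tf$, \eqref{envelope.eq} gives $|f(\gamma)-f(x)|\le g(x)$ for $\gamma\in x+Q_\delta$. So $F(x)$ is the $\ell^p$ norm of at least $A$ and at most $B$ numbers, each of modulus between $|f(x)|-g(x)$ and $|f(x)|+g(x)$. Hence
\begin{equation}\label{pointwise.eq}
|f|\le A^{-1/p}F+g\qquad\text{and}\qquad F\le B^{1/p}(|f|+g).
\end{equation}
Taking $L^p$ norms in \eqref{pointwise.eq} and inserting \eqref{norms.eq} yields \eqref{main.eq}.
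\end{proof}

\begin{proof}[Proof of Theorem \ref{schur.tm}]
In the preceding proof, take $g(x):=\int_{\Rd}H(x,y)|f(y)|\,dy$. Again $|f(\gamma)-f(x)|\le g(x)$ for $\gamma\in x+Q_\delta$. Schur's test says that the integral operator with kernel $H$ has norm at most $r_0'$ on $L^p$, so $\|g\|_p\le r_0'\|f\|_p$. No other property of $g$ was used.
\end{proof}

\begin{rem}\label{comparison.rem}
We compare the proof with the closest earlier arguments.

(i) In \cite{ns10}, a sampling inequality with weights $\|u_\gamma\|_1$ is first proved for a partition of unity $\{u_\gamma\}$ (Lemma 2.4 there). One then chooses $u_\gamma=\chi_{\gamma+Q_\delta}/N$, where $N=\sum_\gamma\chi_{\gamma+Q_\delta}$, bounds the weights from both sides, and removes them. For $p<\infty$ the weighted sum $\sum_\gamma|f(\gamma)|^p\|u_\gamma\|_1$ equals $\int F^p/N$. The inequalities \eqref{pointwise.eq} show that this normalization need be neither introduced nor undone. As we never divide by $N$, our proof of the upper bound also applies to sets that do not have gap $\delta$.

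(ii) The proofs of \cite[Theorem 3.5]{fug07} and \cite[Theorem 3.1]{lsx21} compare $f$ with a step function on disjoint cells. To obtain \eqref{main.eq} by removing the weights, one needs cells with volumes between $\delta^d/B$ and $\delta^d/A$. The cells of \cite[Lemma 3.4]{fug07} are constructed for separated sets, and their volumes are bounded below in terms of the separation. Voronoi cells do not have the required volumes either. For $\Gamma={\mathbb Z}+\{-\epsilon,0,\epsilon\}$ with $0<\epsilon<1/4$ and $\delta=1$, we have $A=3$ and $B=4$, whereas the cells have lengths $\epsilon$ and $(1-\epsilon)/2$.

(iii) Coorbit theory \cite{fg89} measures a sequence $c$ by the function $\sum_\gamma|c(\gamma)|\chi_{\gamma+Q_\delta}$, and the same device is used for sampling in the recent paper \cite[Section 3]{rs26}. This is the $\ell^1$ norm in the window. For $p>1$ its $L^p$ norm is in general only equivalent to $\|c\|_{\ell^p}$, with constants that depend on the overlap of the cubes. Matching the local exponent to the global one replaces that equivalence by the identity in \eqref{norms.eq}.
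\end{rem}

\section{Approximation-projection algorithm as a contraction}\label{algorithm.section}

In this section we reprove \cite[Theorem 3.1]{ns10}. A partition of unity appears here because it is part of the algorithm. Let $u_\gamma\ge0$, $\gamma\in\Gamma$, be measurable functions such that $u_\gamma$ vanishes outside $\gamma+Q_\delta$ and $\sum_\gamma u_\gamma=1$. For a sequence $c$ on $\Gamma$, or a function $c$ on $\Rd$, write
$$Sc:=\sum_{\gamma\in\Gamma}c(\gamma)u_\gamma.$$
The number $|Sc(x)|$ is at most the $\ell^p$ norm of $c$ on $\Gamma\cap(x+Q_\delta)$. So $S$ maps $\ell^p(\Gamma)$ into $L^p$ by the identity in \eqref{norms.eq}, which holds for any sequence. For $c\in\ell^p(\Gamma)$, dominated convergence gives $TSc=\sum_\gamma c(\gamma)Tu_\gamma$ pointwise, which is the form used in \cite{ns10}.

\begin{thm}\label{algorithm.tm}
Under the hypotheses of Theorem \ref{main.tm}, let $c_0\in\ell^p(\Gamma)$ and define
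$$f_0:=TSc_0,\qquad f_n:=f_0+f_{n-1}-TSf_{n-1},\quad n\ge1.$$
There is a unique $f_\infty\in V$ with $TSf_\infty=TSc_0$, and
\begin{equation}\label{rate.eq}
\|f_n-f_\infty\|_p\le\|T\|\,\|f_0\|_p\,\frac{r_0^{n+1}}{1-r_0},\qquad n\ge0.
\end{equation}
If $c_0=(f(\gamma))_{\gamma\in\Gamma}$ for some $f\in V$, then $f_\infty=f$.
\end{thm}

\begin{proof}
Give $V$ the quotient norm $\|f\|_*:=\inf\{\|v\|_p: v\in L^p,\ Tv=f\}$. It is complete, since $V=\ker(I-T)$ is closed in $L^p$ and
\begin{equation}\label{equivalence.eq}
\|f\|_*\le\|f\|_p\le\|T\|\,\|f\|_*.
\end{equation}
If $f=Tv$, then by \eqref{envelope.eq},
$$|f(x)-Sf(x)|\le\sum_{\gamma\in\Gamma}u_\gamma(x)|f(x)-f(\gamma)|\le(h_{\delta/2}*|v|)(x).$$
Applying Young's inequality and taking the infimum over $v$, we get
$$\|T(f-Sf)\|_*\le\|f-Sf\|_p\le r_0\|f\|_*.$$
Thus the affine map $\Phi(f):=f_0+T(f-Sf)$ is a contraction of $(V,\|\cdot\|_*)$ with ratio $r_0$, and $f_n=\Phi^{n+1}(0)$. By the contraction principle, $\Phi$ has a unique fixed point $f_\infty$, and
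$$\|f_n-f_\infty\|_*\le\frac{r_0^{n+1}}{1-r_0}\|f_0\|_*.$$
With \eqref{equivalence.eq}, this gives \eqref{rate.eq}. The equation $\Phi(f)=f$ is equivalent to $TSf=TSc_0$. A signal in $V$ with samples $c_0$ solves this equation, and therefore equals $f_\infty$.
\end{proof}

\appendix

\section{Point values of signals in the range space}

In this appendix we verify that the samples of a signal in $V$ are unambiguous.

\begin{prop}\label{point.pr}
Let $K$ satisfy \eqref{kernel.eq}, and let $v\in L^p$, $1\le p\le\infty$. Then the integral defining $Tv(x)$ converges absolutely for every $x\in\Rd$, and $Tv$ is continuous. Consequently, if $f=Tv$ in $L^p$, then the continuous representative of $f$ equals $Tv$ at every point.
\end{prop}

\begin{proof}
Fix $x\in\Rd$. As $\eta$ decreases to zero, $h_\eta$ decreases and $\|h_\eta\|_1\to0$, so $h_\eta\to0$ almost everywhere. By \eqref{envelope.eq}, for almost every $y$ we have $K(x',y)\to K(x,y)$ as $x'\to x$. In particular $K(x,\cdot)$ is measurable, because $K(x',\cdot)$ is measurable for almost every $x'$.

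Now fix $\eta>0$ with $m:=k+h_\eta\in L^1$. By Young's inequality, $m*|v|$ is finite almost everywhere, hence at some point $x_0\in x+(-\eta,\eta)^d$. For all $x'$ in the neighborhood $x_0+[-\eta,\eta]^d$ of $x$, \eqref{envelope.eq} gives
$$|K(x',y)v(y)|\le m(x_0-y)|v(y)|.$$
The right side is integrable in $y$. This proves absolute convergence at $x$, and continuity at $x$ follows by dominated convergence.
\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{schur.tm}, the integral defining $Tv(x)$ also converges absolutely for every $x$. Indeed, $|K(x,y)|\le|K(x_0,y)|+H(x_0,y)$ for all $x_0\in x+Q_\delta$. By Schur's test, the right side is integrable against $|v(y)|$ for almost every $x_0$.
\end{rem}

\end{document}
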